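# Exact $q$-exponential dilution in heterogeneous media and at finite distance from the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive sharp conditions under which linear diffusion from a nonnegative tracer profile gives a dilution curve that is exactly $q$-exponential at all times. Sándor, Honti and Lima obtained one such curve, with $q=5/3$, for a homogeneous one-dimensional reactor in the limit of a vanishing boundary layer. For an arbitrary heterogeneous skin on a substrate of spectral dimension $0<d_s<2$, we prove that every index above $q_c=1+2/(4-d_s)$ occurs and that none below it does. At $q_c$ itself we give explicit sign criteria, which yield the exact $q=5/3$ law at finite boundary-layer thickness. In a $d$-dimensional orthant with $d\ge2$ and $p$ absorbing faces, an exact law can be produced at any prescribed interior point if and only if $q\ge1+2/(d+2p)$. Finally, a periodic or stationary random layered medium of bounded contrast admits an exact law with finite tracer mass only if its effusivity is constant.

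## Introduction

Tracer signals from incompletely mixed reactors and geological formations often decay algebraically. They are commonly described by the $q$-exponential function [1], which is a Gamma mixture of ordinary exponentials. Superstatistics [2] and multirate mass-transfer models [3] take such a mixture as an input. A mechanistic model has to produce it from a transport operator and a physically admissible initial state.

Sándor, Honti and Lima [4] did this for homogeneous layered diffusion with an absorbing top. A Gaussian dipole profile gives $q=5/3$ on the whole time axis when the boundary-layer thickness $\Delta z$ tends to zero. In $d$ dimensions they obtained long-time tails, with $q=1+2/(3d)$ at an absorbing corner and $q=1+2/(d+2)$ at a single absorbing face. They left open inhomogeneous and disordered media, non-integer dimensions, and non-Dirichlet boundaries.

Several related results are known. Kasahara's theorem [5] determines tail exponents in one dimension from the large-scale structure of the medium. Gamma spectra occur in special chains with unbounded rates [6]. The choice of an initial distribution that produces a prescribed first-passage law has been studied for Brownian motion [7,8]. Yamato and Yano [9] recover the initial state of a birth-and-death chain or a diffusion from its outflow, and the same series is used in control theory [10]. Such inversion formulas supply a candidate profile. The remaining difficulty is its sign, since a concentration must be nonnegative at every depth.

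In this paper we address that sign problem. We first find the threshold index for an arbitrary skin on a substrate of non-integer dimension, and examine when the threshold itself is attained. We then remove the limit $\Delta z\to0$, and replace both $d$-dimensional tails of Ref. [4] by exact continuum laws at a finite distance from the walls. Lastly, we show that exactness forces a layered medium to become homogeneous at depth. All results are analytical.

## Model and Methods

### Layered medium and dilution law

Consider $\phi(z)\,\partial_tC=\partial_z(D(z)\,\partial_zC)$ on $z>0$, with $C=0$ at the top. We measure depth by the resistance $x=\int_0^z\mathrm dz'/D$, which is assumed to range over $[0,\infty)$, and storage by $m(\mathrm dx)=\phi\,\mathrm dz$. We allow any locally finite measure $m$ with no atom at $0$, that is, a Krein string [11], and write $m(x)=m((0,x])$.

A slab of effusivity $\eta=\sqrt{\phi D}$ has density $\eta^2$. An atom is a well-mixed tank. A massless interval is a contact resistance, which at the top gives a Robin condition. The semi-infinite matrix of Ref. [4], with escape rate $\tau$ and exchange rate $\alpha\tau$, consists of atoms of mass $\Delta z$ that start at $x=1/(\tau\Delta z)$ and are spaced by $1/(\alpha\tau\Delta z)$.

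A solution is a continuous function $C$, with $\partial_tC$ continuous for $t>0$, such that
$$
C=xJ(t)+\mathcal I\,\partial_tC,\qquad \mathcal Ig(x)=\int_0^x(x-y)\,g(y)\,m(\mathrm dy).\tag{1}
$$
Here $J=\partial_xC(0,t)$ is the outflow. For the matrix model, $J=\tau\Delta z\,C_1$. The target law, for $q>1$, is
$$
J(t)\propto e_q^{-\lambda t}\propto s^{-\beta},\qquad \beta=\frac1{q-1},\quad s=t+a,\quad a=\frac\beta\lambda.\tag{2}
$$
We call $q$ *attainable* if, for some $\lambda>0$, a solution $C\ge0$ satisfies Eq. (2) at all $t>0$. Restarting this solution at a later time increases $a$, so every smaller $\lambda$ then occurs too.

Below, $c$ and $K$ denote positive constants that may change from line to line. They may depend on the medium, the sensor position and $q$.

### Spectral reconstruction of the profile

The iterate $\mathcal I^n$ is an integral over $n$ ordered $m$-variables interlaced with $n$ ordered Lebesgue variables. Hence
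$$
|\mathcal I^ng(x)|\le\frac{(x\,m(x))^n}{n!^2}\max_{[0,x]}|g|.\tag{3}
$$
The eigenfunction $\psi(x,\omega)=\sum_n(-\omega)^n\mathcal I^nx$ solves $-\psi''=\omega\psi m$ with $\psi(0)=0$ and $\psi'(0)=1$. By Eq. (3), both $\psi$ and $\psi'$ are entire in $\omega$ and bounded by $Ke^{K\sqrt{|\omega|}}$ on bounded $x$-intervals. The Gamma superposition
$$
U(x,s)=\frac1{\Gamma(\beta)}\int_0^\infty\psi(x,\omega)\,\omega^{\beta-1}e^{-s\omega}\,\mathrm d\omega=\sum_{n\ge0}(\partial_s^ns^{-\beta})\,\mathcal I^nx\tag{4}
$$
therefore solves Eq. (1) with $J=s^{-\beta}$. This is the series of Refs. [9,10].

No other solution has this outflow. Indeed, the difference $u$ of two such solutions obeys $u=\mathcal I\partial_tu$. Convolve it in time with a compactly supported Gevrey mollifier $\vartheta$, for which $|\vartheta^{(n)}|\le K^{n+1}n!^{3/2}$. Then $u*\vartheta=\mathcal I^n(u*\vartheta^{(n)})$, which tends to zero as $n\to\infty$ by Eq. (3). Shrinking the mollifier gives $u=0$.

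Consequently, *$q$ is attainable if and only if $U(\cdot,s)\ge0$ for all large $s$, and the initial profile is then a multiple of $U(\cdot,a)$.* On every bounded $x$-interval, Eqs. (3) and (4) give
$$
U(x,s)=x\,s^{-\beta}\,[1+O(1/s)].\tag{5}
$$
Positivity at large $s$ can thus fail only at large depth.

### Gaussian averages of entire functions

Let $F$ be entire on $\mathbb C^d$ with $|F(\zeta)|\le Ke^{K|\zeta|^2}$. Put $F_\epsilon(w)=\mathbb E\,F(w+i\sqrt\epsilon Z)$, where $Z$ is a standard Gaussian vector. For large $s$, the contour shift $k\to k+i\kappa$ gives
$$
\int_{\mathbb R^d}e^{ik\cdot x-s|k|^2}F(-ik)\,\mathrm d^dk=\Big(\frac\pi s\Big)^{d/2}e^{-|x|^2/4s}F_\epsilon(\kappa),\qquad\kappa=\frac x{2s},\quad\epsilon=\frac1{2s}.\tag{6}
$$
Suppose that $|F(w+\zeta)|\le Ne^{K|\zeta|^2}$ for a given $w$ and all $\zeta$. Then
$$|F(w+\zeta)+F(w-\zeta)-2F(w)|\le K'N|\zeta|^2e^{K|\zeta|^2},$$
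by Cauchy's estimates for $|\zeta|\le1$ and directly for $|\zeta|>1$. Averaging over $\zeta=i\sqrt\epsilon Z$ yields
$$
|F_\epsilon(w)-F(w)|\le K''N\epsilon\qquad\text{for }\epsilon\le1/(4K),\tag{7}
$$
where $K''$ depends only on $K$ and $d$.

## Results

### Heterogeneous skin on a substrate of non-integer dimension

Let $m$ be arbitrary on a skin $(0,L]$, with $L>0$. The skin may be discrete, disordered or fractal. Below it we take the radial model of diffusion in spectral dimension $0<d_s<2$ [12]:
$$
\mathrm dx=\eta^{-1}r^{1-d_s}\,\mathrm dr,\qquad \mathrm dm=\eta\,r^{d_s-1}\,\mathrm dr,\qquad r>r_0\ge0.\tag{8}
$$
The case $d_s=1$ is a homogeneous substrate. Set $\nu=1-d_s/2$, $X=r^{2\nu}/(2\nu\eta)$ and $\xi=r^2/4s$.

In the substrate the eigenvalue equation is Bessel's equation, so
$$
\psi=A(\omega)\,X\,{}_0F_1(;1+\nu;-\omega r^2/4)+B(\omega)\,{}_0F_1(;1-\nu;-\omega r^2/4).\tag{9}
$$
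The two basis solutions have unit Wronskian in $x$. Matching at $L$ shows that $A$ and $B$ are entire and bounded by $Ke^{K\sqrt{|\omega|}}$. Their Taylor coefficients therefore satisfy $|A_n|,|B_n|\le K^{n+1}/n!^2$. Since $\psi(x,0)=x$, we have $A_0=1$ and $x=X+B_0$.

Termwise integration gives the classical similarity solutions
$$
W_\gamma=\frac1{\Gamma(\beta)}\int_0^\infty{}_0F_1(;\gamma;-\omega r^2/4)\,\omega^{\beta-1}e^{-s\omega}\,\mathrm d\omega=s^{-\beta}M(\beta,\gamma,-\xi),\tag{10}
$$
where $M$ is Kummer's function. Hence $U=U_A+U_B$, with
$$
U_A=X\sum_nA_n(-\partial_s)^nW_{1+\nu},\qquad U_B=\sum_nB_n(-\partial_s)^nW_{1-\nu}.\tag{11}
$$
For large $|\xi|$ with $|\arg\xi|\le\pi/6$, one has [13]
$$
M(\beta,\gamma,-\xi)=\frac{\Gamma(\gamma)}{\Gamma(\gamma-\beta)}\,\xi^{-\beta}+O(|\xi|^{-\beta-1}).\tag{12}
$$
Cauchy's estimate on the disc $|s'-s|\le s/2$ then gives
$$
|\partial_s^nW_\gamma|\le K\,n!\,(2/s)^n\,s^{-\beta}(1+\xi)^{-\beta}.\tag{13}
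$$

On the substrate $1+X\le Kx$. For $s\ge1$, the terms of Eq. (11) with $n\ge1$ thus sum to $O(xs^{-\beta-1}(1+\xi)^{-\beta})$. The terms with $n=0$ equal $xW_{1+\nu}+B_0(W_{1-\nu}-W_{1+\nu})$. Both Kummer functions equal $1$ at $\xi=0$, so their difference is at most $K\min(\xi,1)(1+\xi)^{-\beta}$ in modulus. Also $\min(\xi,1)\le\xi^\nu\le Kxs^{-\nu}$. We obtain
$$
U=x\,s^{-\beta}\Big[M(\beta,1+\nu,-\xi)+O\big(s^{-\nu}(1+\xi)^{-\beta}\big)\Big],\tag{14}
$$
uniformly for $x\ge L$ and $s\ge1$.

If $\beta<1+\nu$, then $M(\beta,1+\nu,-\xi)=e^{-\xi}M(1+\nu-\beta,1+\nu,\xi)$ is positive. By Eq. (12) it exceeds $c(1+\xi)^{-\beta}$. Equations (5) and (14) then give $U\ge0$ everywhere for large $s$. This solution grows at most polynomially in $r$. The usual energy estimate, with weight $1$ in the skin and $e^{r_0-r}$ below it, shows that it is the only solution of polynomial growth with its initial profile.

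If $\beta>1+\nu$, the Laplace transform
$$
\int_0^\infty e^{-\rho\xi}\,\xi^\nu M(\beta,1+\nu,-\xi)\,\mathrm d\xi=\Gamma(1+\nu)\,\rho^{\beta-1-\nu}(1+\rho)^{-\beta}
$$
tends to zero as $\rho\downarrow0$. The Kummer function must therefore be negative at some $\xi$. At that $\xi$, Eq. (14) gives $U<0$ for all large $s$.

We conclude that, *for every skin, all $q>q_c$ are attainable and no $q<q_c$ is attainable, where*
$$
q_c=1+\frac1{1+\nu}=1+\frac2{4-d_s}.\tag{15}
$$

### The threshold index for $d_s\neq1$

Let $\beta=1+\nu$, so that $W_{1+\nu}=s^{-\beta}e^{-\xi}$. For any fixed $\xi_0$, Eqs. (5) and (14) give positivity in the skin and on $\xi\le\xi_0$ once $s$ is large. Only large $\xi$ remains.

If $B\equiv0$, then $A$ has no zeros, because $\psi$ cannot vanish throughout the substrate. A zero-free entire function of order at most $1/2$ is constant. Thus $U=Xs^{-\beta}e^{-\xi}\ge0$ on the substrate.

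Otherwise, let $B_j$ be the first nonzero coefficient of $B$. On the disc $|s'-s|\le s/(2+2\xi)$, the variable $\xi$ changes by at most $1$. Cauchy's estimate on this disc gives
$$
U_A=Xs^{-\beta}e^{-\xi}\big[1+O(e^{K(1+\xi)/s}-1)\big].\tag{16}
$$
Next, $(-\partial_s)^jW_{1-\nu}=(\beta)_j\,s^{-\beta-j}M(\beta+j,1-\nu,-\xi)$. Applying Eqs. (12) and (13) with $\beta+j$ in place of $\beta$, we find for $s,\xi\ge1$
$$
U_B=(\beta)_j\,\Gamma(1-\nu)\,(s\xi)^{-\beta-j}\big[\Theta+O(s^{-1}+\xi^{-1})\big],\qquad\Theta=\frac{B_j}{\Gamma(d_s-2-j)}.\tag{17}
$$
Since $d_s$ is not an integer, $\Theta\ne0$.

If $\Theta<0$, then for every large $s$ the negative algebraic term $U_B$ dominates as $\xi\to\infty$. If $\Theta>0$, choose $\xi_0$ so that $U_B\ge c(s\xi)^{-\beta-j}$ for $\xi\ge\xi_0$ and large $s$. By Eq. (16), $U_A\ge0$ for $\xi\le\delta s$, with $\delta$ small and fixed. For $\xi>\delta s$ we have $|U_A|\le K(s\xi)^\nu e^{-\xi/2}$ and $s\xi\le\xi^2/\delta$, so $U_B$ dominates there when $s$ is large.

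Thus, *for $d_s\ne1$ and any skin, $q_c$ is attainable if and only if $B\equiv0$ or $\Theta>0$.*

### The threshold index $q=5/3$

For $d_s=1$ we may choose $r_0=0$. With $\omega=k^2$, Eq. (9) becomes $\psi=A\sin(kr)/(\eta k)+B\cos kr$, where $A=\psi'(L+)$ and $B=\psi(L)$. Define the entire functions of exponential type
$$
P(\zeta)=\psi'(L+,-\zeta^2)-\eta\,\zeta\,\psi(L,-\zeta^2),\qquad G(\zeta)=\zeta P(\zeta),\tag{18}
$$
and note that $P(0)=1$. For $\beta=3/2$, Eqs. (4) and (6) give
$$
U=\frac2{\eta\sqrt\pi}\int_{\mathbb R}e^{ikr-sk^2}G(-ik)\,\mathrm dk=\frac2{\eta\sqrt s}\,e^{-\xi}\,G_\epsilon(\kappa),\qquad\kappa=\frac r{2s}.\tag{19}
$$

Suppose that $5/3$ is attainable. Then $G_\epsilon\ge0$ on $\kappa>0$ for all small $\epsilon\ge0$. This function solves the heat equation in the time variable $-\epsilon$. By the strong maximum principle, a zero of $G$ at some $\kappa>0$ would force $G\equiv0$. Hence $P>0$ on $[0,\infty)$.

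Conversely, suppose that $P>0$ on $[0,\infty)$ and that the skin is a finite stack of homogeneous slabs, tanks and contact resistances. Multiplying their transfer matrices shows that $P(\zeta)=\sum_ip_i(\zeta)e^{l_i\zeta}$ is a finite sum, with real $l_i$ and real Laurent polynomials $p_i$. Let $c\,\zeta^ne^{l\zeta}$ be its dominant term at $+\infty$. Then $P(\kappa)\asymp(1+\kappa)^ne^{l\kappa}$ on $[0,\infty)$, and $|P(\zeta)|\le K|\zeta|^ne^{l\operatorname{Re}\zeta}$ for $|\zeta|\ge1$ and $|\arg\zeta|\le\pi/6$. It follows that
$$|P(\kappa+\zeta)|\le Ke^{K|\zeta|}P(\kappa)\qquad(\kappa\ge0,\ \zeta\in\mathbb C).$$
Here the sector bound covers the case $\kappa\ge2$, $|\zeta|\le\kappa/2$, and exponential type covers the rest.

Equation (7) now gives $G_\epsilon(\kappa)=P(\kappa)[\kappa+O(\epsilon(1+\kappa))]$. For small $\epsilon$ this is positive when $\kappa\ge K\epsilon$, that is, when $r\ge K$. Equation (5) covers the remaining bounded interval.

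Thus *attainability of $q=5/3$ requires $P(\kappa)>0$ for all $\kappa>0$, and for finite stacks this condition is also sufficient.*

For example, a Robin boundary has $P=1-\eta L\kappa$. Any surface resistance placed directly on the substrate therefore excludes $q=5/3$, although all $q>5/3$ remain attainable. In contrast, a stack of slabs with effusivities $\eta_i\ge\eta$ always admits $q=5/3$. In that case $Y=\psi'/\psi$ starts at $+\infty$ and obeys $Y'=\eta_i^2\kappa^2-Y^2$, so it stays above $\eta\kappa$.

### Boundary layer of finite thickness

Keep the top layer of Ref. [4] as a well-mixed tank of thickness $\Delta z$, and let the medium beneath it be a continuum with $D=\alpha\tau\Delta z^2$. With $z$ measured from the bottom of the tank,
$$
C(0,t)=C_1(t),\qquad \Delta z\,(\dot C_1+\tau C_1)=D\,\partial_zC(0,t).
$$
Let $u=zs^{-3/2}e^{-z^2/4Ds}$. The solution with $C_1=s^{-3/2}$ is $\partial_zu+(\Delta z/D)(\tau+\partial_s)u$, that is,
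$$
C=s^{-3/2}e^{-z^2/4Ds}\big[1-3v+2\tau s\,v(1-\alpha v+\alpha v^2)\big],\qquad v=\frac{z\,\Delta z}{2Ds}.\tag{20}
$$
If $\alpha\ge4$, the bracket is negative at $v=1/2$. If $\alpha<4$, it is positive for $v\le1/3$ and increases with $s$ at fixed $v>0$. It then suffices to test $s=3/(2\lambda)$. Therefore *a nonnegative profile gives $C_1\propto e_{5/3}^{-\lambda t}$ exactly, at finite $\Delta z$, if and only if*
$$
\alpha<4\qquad\text{and}\qquad\lambda\le3\tau\min_{v>1/3}\frac{v(1-\alpha v+\alpha v^2)}{3v-1}.\tag{21}
$$
As $\Delta z\to0$ with $\alpha$ and $D$ fixed, $\alpha\Delta z\,C$ tends to the dipole $u$ of Ref. [4].

### Extension to arbitrary dimensions

On a lattice with bounded rates and bounded initial data, every signal is entire in $t$ and so cannot equal Eq. (2). We therefore consider $\partial_tC=\nabla^2C$ in the orthant $(0,\infty)^d$, with $d\ge2$. The first $p\ge1$ faces absorb and the others reflect. The observable is now $C(y,t)$ at a fixed interior point $y$, and attainability refers to this signal. Put $h(x)=x_1\cdots x_p$ and $\beta_c=p+d/2$.

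By the method of images, $t^{\beta_c}$ times the heat kernel tends to $c\,h(x)h(y)$. Fatou's lemma gives $\liminf_{t\to\infty}t^{\beta_c}C(y,t)>0$ for every nonzero nonnegative profile. An exact law thus requires $\beta\le\beta_c$. We now construct one with $\beta=\beta_c$.

*Modal weights.* Let $Q$ be entire and even in each variable, with $|Q(k)|\le Ke^{K|k|^2}$. For large $s$,
$$
u(x,s)=\int_{\mathbb R^d}e^{ik\cdot x-s|k|^2}\,h(-ik)\,Q(k)\,\mathrm d^dk\tag{22}
$$
is a bounded solution, and it satisfies the boundary conditions by parity. Define
$$
\Sigma(k)=\prod_{\mu\le p}\frac{\sin k_\mu y_\mu}{k_\mu y_\mu}\prod_{\mu>p}\cos k_\mu y_\mu,\qquad\langle f\rangle(\omega)=\frac{\int f(\sqrt\omega\,\theta)\,h(\theta)^2\,\mathrm d\theta}{\int h(\theta)^2\,\mathrm d\theta},
$$
where $\theta$ runs over the unit sphere. In polar coordinates,
$$
u(y,s)=c\int_0^\infty\langle\Sigma Q\rangle(\omega)\,\omega^{\beta_c-1}e^{-s\omega}\,\mathrm d\omega.\tag{23}
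$$
We need $\langle\Sigma Q\rangle\equiv1$ together with $u\ge0$.

The averages $S=\langle\Sigma\rangle$ and $T=\langle\Sigma^2\rangle$ are entire in $\omega$. Their moduli are at most $e^{|y|\sqrt{|\omega|}}$ and $e^{2|y|\sqrt{|\omega|}}$, respectively. For $Q=1$, Eq. (6) gives $u(y,s)\propto s^{-\beta_c}e^{-|y|^2/4s}$. Comparing Eqs. (10) and (23), we get
$$
S(\omega)={}_0F_1(;\beta_c;-\omega|y|^2/4).\tag{24}
$$
By standard properties of Bessel functions [13], the zeros $\omega_1<\omega_2<\cdots$ of $S$ are positive and simple, with $\omega_n\asymp n^2$. Moreover, $1/|S'(\omega_n)|$ grows at most polynomially. These zeros rule out the obvious choice $Q=1/S$.

The assumption $d\ge2$ enters through $T$. The zeros of $\Sigma$ have measure zero on every sphere, so $T>0$ on $[0,\infty)$. Expand the squared sines and cosines in exponentials. Since the Fourier transform of the spherical measure decays at infinity, $\omega^pT(\omega)$ has a positive limit as $\omega\to\infty$. Hence $1/T(\omega_n)$ also grows at most polynomially.

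For a parameter $b\ge1$, and with $\omega=k\cdot k$, define the interpolation series $R$ and the weight $Q$ by
$$
R(\omega)=\sum_n\frac{e^{b(\omega-\omega_n)}}{S'(\omega_n)T(\omega_n)(\omega-\omega_n)},\qquad Q(k)=\frac1{S(\omega)}+R(\omega)\big[S(\omega)\Sigma(k)-T(\omega)\big].\tag{25}
$$
The product $SR$ is entire, has exponential type in $\omega$, and equals $1/T(\omega_n)$ at $\omega_n$. Hence $1/S-TR=(1-TSR)/S$ is entire. An entire quotient of functions of exponential type again has exponential type [14]. Thus $Q$ has the required regularity and growth, and
$$\langle\Sigma Q\rangle=1+R\,(ST-TS)=1.$$

*Positivity.* Put $\Pi(\zeta)=Q(i\zeta)$. For real $\kappa$, let $g(\kappa)=1/S(-|\kappa|^2)$, so that $e^{-|y||\kappa|}\le g\le1$. For $\operatorname{Re}\omega\le0$,
$$
|R(\omega)|\le Ke^{-b\omega_1}e^{\operatorname{Re}\omega},\tag{26}
$$
with $K$ independent of $b\ge1$. Hence $|\Pi(\kappa)-g(\kappa)|\le Ke^{-b\omega_1}e^{-|\kappa|^2+2|y||\kappa|}$. Fix $b$ so large that this is at most $g(\kappa)/2$ for all real $\kappa$.

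We next show that
$$
|\Pi(\kappa+\zeta)|\le Ke^{K|\zeta|^2}g(\kappa)\qquad(\kappa\in\mathbb R^d,\ \zeta\in\mathbb C^d).\tag{27}
$$
Fix a large $K_0$. If $|\kappa|\le4|\zeta|+K_0$, the bound follows from the growth of $Q$. Otherwise, $\Omega=(\kappa+\zeta)\cdot(\kappa+\zeta)$ satisfies
$$
\big|\Omega-|\kappa|^2\big|\le\tfrac94|\kappa||\zeta|\le\tfrac9{16}|\kappa|^2,\qquad\big|\sqrt\Omega-|\kappa|\big|\le\tfrac94|\zeta|.
$$
By Eq. (26), the term containing $R$ is at most $Ke^{-7|\kappa|^2/16+3|y||\kappa|}\le Kg(\kappa)$. The Bessel asymptotics $S(-\Omega)\sim c\,\Omega^{1/4-\beta_c/2}e^{|y|\sqrt\Omega}$ hold uniformly in this sector. They give $|1/S(-\Omega)|\le Ke^{3|y||\zeta|}g(\kappa)$, which proves Eq. (27).

Now let $F=h\Pi$, and let $\kappa$ lie in the orthant. Equations (7) and (27) give
$$|F_\epsilon(w)-F(w)|\le K\epsilon\,g(\kappa)\prod_{\mu\le p}(1+\kappa_\mu)$$
for complex $w$ with all $|w_\mu-\kappa_\mu|\le2$. The function $F_\epsilon-F$ is odd in each of its first $p$ variables, so $(F_\epsilon-F)/h$ is entire. Apply the maximum modulus principle on the circles $|w_\mu|=1$ for those $\mu\le p$ with $\kappa_\mu<1$, keeping the other coordinates fixed. This gives $|F_\epsilon(\kappa)-F(\kappa)|\le K\epsilon\,g(\kappa)h(\kappa)$. For small $\epsilon$, therefore,
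$$
\tfrac14\,g(\kappa)h(\kappa)\le F_\epsilon(\kappa)\le2\,g(\kappa)h(\kappa).\tag{28}
$$
By Eq. (6), $0\le u\le Kh(x)s^{-\beta_c}$ for all $s\ge a$ when $a$ is large. By Eq. (23), $u(y,s)=c\,s^{-\beta_c}$ exactly.

For $0<\beta<\beta_c$, take the nonnegative profile $\int_0^\infty\rho^{\beta_c-\beta-1}u(x,a+\rho)\,\mathrm d\rho$. Its signal is a Beta integral proportional to $s^{-\beta}$.

We conclude that, *for $d\ge2$ and every interior point $y$, the index $q$ is attainable if and only if*
$$
q\ge1+\frac2{d+2p}.\tag{29}
$$
The endpoints for $p=d$ and $p=1$ are the two indices obtained asymptotically in Ref. [4].

## Condition on the deep medium for an exact law

We return to one dimension and allow heterogeneity at all depths. We assume only that, for some $\ell>0$,
$$
c\le m((x,x+\ell])\le K\qquad\text{for all }x\ge0.\tag{30}
$$
Suppose that some $q\in(1,2)$ is attainable. This is the range in which Eq. (2) is integrable in time. Integrating Eq. (1) from $s\ge a$ to infinity and using Eq. (5), we get
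$$0\le\int_s^\infty U\,\mathrm ds'=\frac{x\,s^{1-\beta}}{\beta-1}-\mathcal IU(x,s).$$
Dividing by $x$ and letting $x\to\infty$ gives
$$
\int U(x,s)\,m(\mathrm dx)\le\frac{s^{1-\beta}}{\beta-1}.\tag{31}
$$

Consider the time average
$$
\bar U(x,t)=\int_{a+t}^{a+t+1}U\,\mathrm ds=\int_0^\infty\psi\,e^{-\omega t}\,\tilde w(\omega)\,\mathrm d\omega,\qquad\tilde w=\frac{\omega^{\beta-2}e^{-a\omega}(1-e^{-\omega})}{\Gamma(\beta)}>0.
$$
By Eqs. (1) and (31), its mass and its Lipschitz constant in $x$ are bounded uniformly in $t\ge0$. The lower bound in Eq. (30) then makes $\bar U$ uniformly bounded, and hence uniformly bounded in $L^2(m)$. For $\rho>0$, its Laplace transform $V=\int\psi\,\tilde w\,(\omega+\rho)^{-1}\mathrm d\omega$ therefore lies in $L^2(m)$. It solves $-V''+\rho Vm=\bar U(\cdot,0)\,m$ with $V(0)=0$.

We use the following facts from Weyl theory [11,15]. Let $\chi(x,\omega)$ be the $L^2(m)$ solution with $\chi(0)=1$, and let $\sigma$ be the measure of the Herglotz function $\chi'(0,\omega)$. The transform $f\mapsto\hat f=\int f\psi\,\mathrm dm$ extends to an isometry from $L^2(m)$ into $L^2(\sigma)$, and it sends $\chi(\cdot,-\rho)$ to $1/(\omega+\rho)$. The Green function is $\psi(x_<)\chi(x_>)$.

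Since $\psi(x,-\rho)\ge x$ is not in $L^2(m)$, this Green function represents $V$. Computing $V'(0)$ in two ways, with $f=\bar U(\cdot,0)$, yields
$$
\int\frac{\tilde w(\omega)\,\mathrm d\omega}{\omega+\rho}=\int\frac{\hat f(\omega)\,\sigma(\mathrm d\omega)}{\omega+\rho}.\tag{32}
$$
Uniqueness of Stieltjes transforms gives $\tilde w\,\mathrm d\omega=\hat f\,\mathrm d\sigma$. The absolutely continuous part of $\sigma$ thus has positive density almost everywhere on $(0,\infty)$.

The next step adapts Remling's proof of the Denisov–Rakhmanov theorem [16]. Parametrize the completed graph of $m(x)$ by $l=x+m(x)$. In the variables $(\psi',k\psi)$, the string becomes a canonical system with the unit-trace Hamiltonian $H=\operatorname{diag}(\mathrm dx/\mathrm dl,\mathrm dm/\mathrm dl)$ and Weyl function $\chi'(0,k^2)/k$ [17]. Its spectral density is positive for almost every real $k$.

Remling's theorem for canonical systems [18,19] concerns any weak limit $H_*$ of shifts $H(l_n+\cdot)$ with $l_n\to\infty$. It states that the two half-line Weyl functions of $H_*$ satisfy
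$$
\mathcal M_+(k+i0)=-\overline{\mathcal M_-(k+i0)}\tag{33}
$$
for almost every $k$ at which the spectral density of $H$ is positive. Here this means almost every real $k$.

By Eq. (30), both diagonal entries of $H_*$ have infinite integral on each half-line. Hence $\operatorname{Im}\mathcal M_\pm>0$ in the upper half-plane. The bounded harmonic function $\arg(\mathcal M_++\mathcal M_-)$ has boundary value $\pi/2$ almost everywhere, so the sum is constant. The functions $\operatorname{Im}\mathcal M_\pm$ are then bounded and have equal boundary values, so each is constant. Thus $\mathcal M_+$ is constant.

By de Branges' theorem, the Weyl function determines a unit-trace Hamiltonian [19]. Hence $H_*$ is a constant positive diagonal matrix on $(0,\infty)$. Since the shifts of $H$ are weakly precompact, *every sequence $x_n\to\infty$ has a subsequence along which*
$$
m((x_n,x_n+x])\to\eta^2x\quad\text{for all }x>0,\text{ with some }\eta>0.\tag{34}
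$$

Now let $\phi$ and $D$ lie between positive constants, and let them be jointly periodic or form a stationary random field. There are depths $z_n\to\infty$ along which the shifts of $(\phi,1/D)$ converge weakly to $(\phi,1/D)$. In the random case this holds almost surely, by Poincaré recurrence. Equation (34) then forces $m(x)=\eta^2x$. Conversely, such a medium is the homogeneous case already treated, in which exactly the indices $q\ge5/3$ are attainable.

Hence, *in such a periodic medium, and almost surely in such a random one, an index $q\in(1,2)$ is attainable if and only if $\phi D$ is constant almost everywhere and $q\ge5/3$.*

## Final remarks

The index $5/3$ of Ref. [4] is the lower endpoint of a half-line of exact dilution laws. Equations (15) and (29) give this endpoint for non-integer dimensions and for mixed boundaries in higher dimensions. Heterogeneity of finite depth never moves the one-dimensional endpoint, but it decides whether the endpoint is attained. An exact law needs neither a vanishing boundary layer nor, for $d\ge2$, a sensor placed at the wall.

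Heterogeneity that persists at all depths behaves differently. Any periodic or stationary random variation of effusivity, however weak, excludes every exact law with finite tracer mass. Algebraic tails can still persist, because they depend only on the bottom of the spectrum [5].

Some cases remain open. These include substrates with $d_s\ge2$, heterogeneity that fades with depth without vanishing, and the range $q\ge2$ in persistently heterogeneous media. We have proved sufficiency of the condition $P>0$ only for finite stacks, and have computed the largest admissible rate only for the tank model of Eq. (21).
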